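\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cy}[1]{\langle #1\rangle}

\begin{document}

\title[On period polynomials modulo two]{On period polynomials modulo two and torsion in the Ihara--Takao Lie ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Even period polynomials of $SL_2(\Z)$ give the quadratic relations, found by Ihara and Takao, in the depth-graded Lie algebra of multiple zeta values. These relations are conjectured to have no syzygies over $\Q$. We determine the reduction modulo $2$ of the lattices of even and of odd integral period polynomials in every weight, by giving explicit bases in terms of Dickson invariants. We then show that the analogue of the conjecture in characteristic $p$ is false for every prime $p$, and that the Lie ring defined by the relations has $p$-torsion of unbounded rank in depth three. The conjecture over $\Q$ remains open.
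\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge 4$ be an even integer. A period polynomial of weight $k$ is a homogeneous polynomial $P\in\Q[X,Y]$ of degree $k-2$ such that
\begin{equation} \label{per}
P(X,Y)+P(-Y,X)=0, \qquad P(X,Y)+P(Y,Z)+P(Z,X)=0,
\end{equation}
where $Z=-X-Y$. The even and the odd part of such a polynomial with respect to $X$ again satisfy (\ref{per}). We write $W_k^+$ and $W_k^-$ for the lattices of even and of odd solutions with integer coefficients. By the Eichler--Shimura theorem (see \cite{KZ}), their ranks are the dimensions of the spaces of modular forms and of cusp forms of weight $k$:
\begin{equation} \label{ES}
\begin{split}
\operatorname{rank} W_k^+&=\#\{(a,b)\in\Z_{\ge0}^2:\ 4a+6b=k\},\\
\operatorname{rank} W_k^-&=\#\{(a,b)\in\Z_{\ge0}^2:\ 4a+6b=k-12\}.
\end{split}
\end{equation}
For instance, $W_{12}^+$ is spanned by $X^{10}-Y^{10}$ and $X^2Y^2(X^2-Y^2)^3$.

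These polynomials entered the theory of multiple zeta values through the work of Ihara and Takao \cite{Ih}, who found the relation
\begin{equation} \label{IT}
[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7]=0
\end{equation}
among depth-graded Ihara brackets. All such relations come from even period polynomials (see \cite{GKZ}, \cite{Sc}), and they account for the cusp form term in the conjecture of Broadhurst and Kreimer \cite{BK}.

The lattices $W_k^{\pm}$ are saturated in $\Z[X,Y]$, so $W_k^{\pm}/pW_k^{\pm}$ is a subspace of $\F_p[X,Y]$ for every prime $p$. This subspace cannot be found by solving (\ref{per}) modulo $p$. Thus $X^6Y^2+X^2Y^6$ is a solution modulo $2$, although $W_{10}^+$ is spanned by $X^8-Y^8$. The obstruction to lifting lies in the torsion of the cohomology of $SL_2(\Z)$ with polynomial coefficients, which was studied by Wang \cite{Wa} and, with the help of Dickson invariants, by Deng \cite{De}.

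Our first aim is to list the solutions that do lift when $p=2$. We have not found such a list in the literature. Put
$$
u=x^2+xy+y^2, \qquad v=xy(x+y), \qquad D=\frac{\partial}{\partial x}-\frac{\partial}{\partial y}.
$$
Modulo $2$, the polynomials $u$ and $v$ are the Dickson invariants \cite{Di} of $GL_2(\F_2)$. For non-negative integers $a, b$, not both zero, let
\begin{equation} \label{Qab}
Q_{a,b}(x,y)=\frac{D(u^av^b)}{\gcd(a,b)}\in\Z[x,y].
\end{equation}

\begin{theorem} \label{T1}
For every even $k\ge4$, the polynomials
$$
Q_{a,b}(X^2,Y^2), \qquad 4a+6b=k,
$$
reduce modulo $2$ to a basis of $W_k^+/2W_k^+$.
\end{theorem}

The answer for odd polynomials involves no derivative.

\begin{theorem} \label{T2}
For every even $k\ge4$, the polynomials
$$
XY(X^2+Y^2)\,u(X^2,Y^2)^a\,v(X^2,Y^2)^{b+1}, \qquad 4a+6b=k-12,
$$
reduce modulo $2$ to a basis of $W_k^-/2W_k^-$.
\end{theorem}

{\it Remark.} In general $Q_{a,b}(X^2,Y^2)$ is not itself a period polynomial. The division in (\ref{Qab}) is essential: relation (\ref{IT}) corresponds to $Q_{0,2}\equiv xy(x+y)^3$, whereas $D(v^2)$ vanishes modulo $2$.

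\begin{corollary} \label{C1}
If $k\equiv2\pmod 4$, then every element of $W_k^+$ is congruent modulo $2$ to a polynomial in $X^4$ and $Y^4$.
\end{corollary}

For $k=18$, the corollary explains the two even coefficients in
\begin{equation} \label{w18}
8[\sigma_3,\sigma_{15}]-25[\sigma_5,\sigma_{13}]+26[\sigma_7,\sigma_{11}]=0.
\end{equation}

Our second aim concerns the syzygies among these relations. Let $\fL=\bigoplus_{r\ge1}\fL_r$ be the free Lie ring over $\Z$ on $\sigma_3,\sigma_5,\sigma_7,\ldots$, where $r$ is the number of generators in a bracket (the depth) and $\sigma_i$ has weight $i$. We identify $[\sigma_{i+1},\sigma_{j+1}]$ with $X^iY^j-X^jY^i$, and denote by $\cR\subset\fL_2$ the group of all polynomials in $\bigoplus_kW_k^+$ that are divisible by $XY$. We call
$$
\fa=\fL/(\cR)
$$
the Ihara--Takao Lie ring. Its components $\fa_1$ and $\fa_2$ are torsion-free. By Goncharov's results in depth three (\cite{Go:98}, \cite{Go:01}; see also \cite[Section~7]{Br}),
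\begin{equation} \label{Gon}
\text{the bracket map }\ \mu\colon\cR\otimes\fL_1\to\fL_3\ \text{ is injective.}
\end{equation}
Brown's homological form \cite{Br} of the Broadhurst--Kreimer conjecture implies that $\fa\otimes\Q$ is Koszul, as Enriquez and Lochak showed \cite{EL}. In view of (\ref{Gon}), it therefore predicts that
\begin{equation} \label{Kos}
H_r(\fa\otimes\Q)=0 \qquad\text{for all } r\ge3.
\end{equation}

Reduction modulo $2$ has recently led to a proof of the Deligne--Drinfeld conjecture \cite{OA} and to Hirose's $2$-integral refinement of Brown's theorem on Hoffman's indices \cite{Hi}. It is natural to ask whether (\ref{Kos}) can likewise be obtained from the corresponding vanishing modulo some prime. The answer is negative.

\begin{theorem} \label{T3}
Let $p$ be a prime, and let $t_p(N)$ be the dimension over $\F_p$ of the group of elements of $\fa_3$ of weight $N$ that are killed by $p$.
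\begin{enumerate}
\item[(i)] We have $H_r(\fa\otimes\F_p)\ne0$ for every $r\ge3$.
\item[(ii)] There is a constant $c_p>0$ such that $t_p(N)\ge c_pN^2$ for all $N$ in an infinite arithmetic progression.
\item[(iii)] For every $m\ge0$,
$$
t_2(47+4m)\ge\#\{(a,b,c)\in\Z_{\ge0}^3:\ 4a+6b+7c=m\}.
$$
\end{enumerate}
\end{theorem}

The case $m=0$ of (iii) reflects the fact that $\sigma_5$, $\sigma_{13}$, $\sigma_{29}$ commute in $\fa\otimes\F_2$. For the first two of them this is visible in (\ref{w18}).

{\it Remark.} We neither prove nor disprove (\ref{Kos}). Theorem \ref{T3} settles only its analogues in positive characteristic. The proofs below use no facts about period polynomials other than the splitting into even and odd parts, (\ref{ES}) and (\ref{Gon}).

\section{Differential identities}

This section contains three elementary lemmas on polynomials in $x$ and $y$. From now on,
$$
z=-x-y, \qquad \partial=\partial_x+\partial_y, \qquad \partial^{[j]}=\partial^j/j!, \qquad \rho=4u/3.
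$$
The operators $\partial^{[j]}$ preserve $\Z[x,y]$ and commute with the exchange of $x$ and $y$. We call $F$ cyclic if $F(y,z)=F(x,y)$, and we write
$$
\cy{F}(x,y)=F(x,y)+F(y,z)+F(z,x).
$$
The polynomials $u=-(xy+yz+zx)$ and $v=-xyz$ are cyclic. Hence $\cy{uF}=u\cy{F}$ and $\cy{vF}=v\cy{F}$.

\begin{lemma} \label{l1}
If $F$ is cyclic, then
\begin{equation} \label{i1}
\cy{\partial F}=\cy{DF}=\cy{\partial DF}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $(cF)(x,y)=F(y,z)$, so that $\cy{F}=(1+c+c^2)F$, and put
$$
\delta_1=\partial_x, \qquad \delta_2=\partial_y-\partial_x, \qquad \delta_3=-\partial_y.
$$
The chain rule gives $c\delta_i=\delta_{i+1}c$, with indices taken modulo $3$. Moreover,
$$
\partial=\delta_1-\delta_3, \qquad D=-\delta_2, \qquad \partial D=\delta_1^2-\delta_3^2.
$$
Since $\delta_1+\delta_2+\delta_3=0$, each of these three expressions has sum zero over the cyclic shifts of the indices. Together with $cF=F$, this proves (\ref{i1}).
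\end{proof}

The next identity is a form of repeated integration by parts. What matters for us is the $2$-adic size of its coefficients.

\begin{lemma} \label{l2}
For $m\ge0$, let
$$
T_mF=\frac{4^m}{3^m(2m+1)}\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}^{-1}\partial^{[j]}(u^m)\,\partial^{[2m-j]}F.
$$
Then
\begin{equation} \label{i2}
\rho^m\,\partial^{[2m+1]}F=\partial(T_mF).
\end{equation}
The operator $T_0$ is the identity, and for $m\ge1$ the operator $T_m$ maps $\Z_{(2)}[x,y]$ into $2\Z_{(2)}[x,y]$.
\end{lemma}
\begin{proof}
Put $G_j=(-1)^j\partial^j(u^m)\,\partial^{2m+1-j}F$. By Leibniz's rule,
$$
\partial\bigl((-1)^j\partial^j(u^m)\,\partial^{2m-j}F\bigr)=G_j-G_{j+1}, \qquad 0\le j\le2m.
$$
As $u^m$ has degree $2m$, we have $G_{2m+1}=0$, so the right-hand sides add up to $G_0=u^m\partial^{2m+1}F$. Multiplication by $(4/3)^m/(2m+1)!$ gives (\ref{i2}). For $m\ge1$ we have $\binom{2m}{j}<4^m$, and therefore $4^m\binom{2m}{j}^{-1}\in2\Z_{(2)}$.
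\end{proof}

\begin{lemma} \label{l3}
Let $F\in\Q[\xi,\eta,\zeta]$, and write $F(x+t,y+t,z+t)=\sum_jF_j(x,y)t^j$. Then $F(X^2,Y^2,(X+Y)^2)=0$ if and only if
\begin{equation} \label{i3}
\sum_{m\ge0}\rho^mF_{2m}=0 \qquad\text{and}\qquad \sum_{m\ge0}\rho^mF_{2m+1}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $H=\xi^2+\eta^2+\zeta^2-2\xi\eta-2\eta\zeta-2\zeta\xi$. Heron's factorization
$$
H(A^2,B^2,C^2)=-(A+B+C)(-A+B+C)(A-B+C)(A+B-C)
$$
shows that the complex zeros of $H$ are exactly the triples $(X^2,Y^2,(X+Y)^2)$. Every complex triple has the form $(x+t,y+t,z+t)$, and
$$
H(x+t,y+t,z+t)=4u-3t^2.
$$
So the condition on $F$ says that $\sum_jF_jt^j=0$ whenever $t^2=\rho$. Adding and subtracting the equations for $t$ and $-t$ at the points where $u\ne0$, we see that this is equivalent to (\ref{i3}).
\end{proof}

\section{Congruences for period polynomials}

We now deduce Theorems \ref{T1} and \ref{T2}. In the even case we construct enough period polynomials, and in the odd case we find enough restrictions on them. In both cases (\ref{ES}) finishes the argument.

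We shall use that $u$ and $v$ are algebraically independent over $\F_2$. Indeed, modulo $2$ the elements $x,y,z$ are the roots of $\lambda^3+u\lambda+v$.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $n=k/2-1$. Let $\mathcal A$ be the $\Z_{(2)}$-module of homogeneous polynomials $Q$ of degree $n$ with $Q(y,x)=-Q(x,y)$, and let $\mathcal C$ be the submodule of cyclic ones. Then $\mathcal C\cap2\mathcal A=2\mathcal C$. The map $Q\mapsto\cy{Q}$ sends $\mathcal A$ into $\mathcal C$ and is multiplication by $3$ on $\mathcal C$.

For $Q\in\mathcal A$, the polynomial $Q(X^2,Y^2)$ satisfies the first equation in (\ref{per}). By Lemma \ref{l3}, applied to $F=Q(\xi,\eta)+Q(\eta,\zeta)+Q(\zeta,\xi)$, it satisfies the second one exactly when
\begin{equation} \label{e1}
\sum_{0\le m\le n/2}\rho^m\cy{\partial^{[2m]}Q}=0, \qquad \sum_{0\le m\le n/2}\rho^m\cy{\partial^{[2m+1]}Q}=0.
\end{equation}
Consider the operators
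$$
E=\sum_{0\le m\le n/2}\rho^m\partial^{[2m]}, \qquad T=\sum_{0\le m\le n/2}T_m.
$$
Both preserve $\mathcal A$ and are congruent to the identity modulo $2$, the second by Lemma \ref{l2}. In particular, $T$ is an automorphism of $\mathcal A$. By (\ref{i2}), the system (\ref{e1}) becomes
\begin{equation} \label{e2}
\cy{EQ}=0, \qquad \cy{\partial TQ}=0.
\end{equation}

Let $4a+6b=k$. Since $u^av^b$ is symmetric and cyclic of degree $n+1$, we have $Q_{a,b}\in\mathcal A$, and Lemma \ref{l1} gives
\begin{equation} \label{e3}
\cy{Q_{a,b}}=\cy{\partial Q_{a,b}}=0.
\end{equation}
We look for a solution of (\ref{e2}) of the form
$$
Q=T^{-1}(Q_{a,b}+C), \qquad C\in\mathcal C.
$$
By (\ref{e3}) and Lemma \ref{l1}, the second equation in (\ref{e2}) holds for every such $C$. The first one reads
\begin{equation} \label{e4}
\cy{ET^{-1}C}=-\cy{ET^{-1}Q_{a,b}}.
\end{equation}
The left-hand side defines an endomorphism of $\mathcal C$ which is congruent to multiplication by $3$ modulo $2\mathcal C$, and is therefore invertible. The right-hand side lies in $2\mathcal C$ by (\ref{e3}). Hence (\ref{e4}) has a solution $C\in2\mathcal C$, and then $Q\equiv Q_{a,b}\pmod 2$. After clearing odd denominators, we obtain an element of $W_k^+$ congruent to $Q_{a,b}(X^2,Y^2)$.

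It remains to check that the $Q_{a,b}$ are linearly independent modulo $2$. Put $a'=a/\gcd(a,b)$ and $b'=b/\gcd(a,b)$. Over $\F_2$ we have $Du=z$ and $Dv=z^2$, so a relation $\sum c_{a,b}Q_{a,b}=0$ means that $A=zB$, where
$$
A=\sum c_{a,b}\,a'u^{a-1}v^b, \qquad B=\sum c_{a,b}\,b'u^av^{b-1}.
$$
Since $A$ and $B$ are cyclic, we also have $A=xB$, whence $A=B=0$. Thus $c_{a,b}a'=c_{a,b}b'=0$ in $\F_2$. One of $a'$, $b'$ is odd, so all $c_{a,b}$ vanish. By (\ref{ES}), we have found a basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $4a+6b\equiv2\pmod 4$, then $b$ is odd. Hence $Q_{a,b}\equiv D(u^av^b)\pmod 2$, and $u^av^b$ equals $g^2v$ or $g^2uv$ for some monomial $g$ in $u$ and $v$. Since $Dv=y^2-x^2$ and $D(uv)=y^4-x^4$, the reduction of $Q_{a,b}$ is a polynomial in $x^2$ and $y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
An element of $W_k^-$ has the form $P=XYQ(X^2,Y^2)$, where $Q\in\Z[x,y]$ is symmetric of degree $k/2-2$. Since $2XY=Z^2-X^2-Y^2$, we may apply Lemma \ref{l3} to the sum $F$ of the three cyclic permutations of $(\zeta-\xi-\eta)Q(\xi,\eta)$. All the $F_j$ have integer coefficients, and
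$$
F_0=2\cy{zQ}, \qquad F_1=2\cy{z\,\partial Q}-\cy{Q}.
$$
By (\ref{i3}), both $F_0$ and $F_1$ are divisible by $4$. Therefore
\begin{equation} \label{o1}
\cy{Q}\equiv\cy{zQ}\equiv0\pmod 2.
\end{equation}
Over $\F_2$, a symmetric polynomial is a polynomial in $z$ and $u$, and $z^3=uz+v$. So we can write $Q\equiv A+Bz+Cz^2$ with homogeneous $A,B,C\in\F_2[u,v]$. Modulo $2$,
$$
\cy{1}=1, \qquad \cy{z}=\cy{z^2}=0, \qquad \cy{z^3}=v,
$$
and (\ref{o1}) gives $A=C=0$.

Next we use the trivial zeros of odd period polynomials (compare \cite{CFI}). The second equation in (\ref{per}) at $(X,Y)=(1,0)$ gives $P(1,1)=0$. At $(1,1)$ it then gives $P(2,1)=0$, that is, $Q(4,1)=0$. Hence $B$ vanishes at the point $(x,y)=(0,1)$, where $u=1$ and $v=0$. It follows that $v$ divides $B$ in $\F_2[u,v]$.

Thus $W_k^-/2W_k^-$ is contained in the span of the polynomials listed in the theorem. By (\ref{ES}), their number is the dimension of $W_k^-/2W_k^-$, so they form a basis.
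\end{proof}

\section{Applications to Ihara brackets}

For $p=2$, Theorem \ref{T3} will follow from Theorem \ref{T1}. For odd $p$, the following weaker lifting statement is enough.

\begin{lemma} \label{l4}
Let $p$ be an odd prime, and let $w$ be a positive multiple of $2p$. If a homogeneous polynomial $P\in\Z_{(p)}[X,Y]$ of degree $w$ satisfies {\rm(\ref{per})} modulo $p^3$, then it is congruent modulo $p$ to an exact solution of {\rm(\ref{per})} with coefficients in $\Z_{(p)}$.
\end{lemma}
\begin{proof}
Let $V$ be the $\Z_{(p)}$-module of homogeneous polynomials of degree $w$. The operators
$$
(SF)(X,Y)=F(-Y,X), \qquad (UF)(X,Y)=F(Y,Z)
$$
satisfy $S^2=U^3=1$ on $V$ and generate the action of $SL_2(\Z)$. Hence
$$
I=(1-S)V+(1-U)V
$$
contains $(\gamma-1)V$ for every $\gamma\in SL_2(\Z)$.

Take for $\gamma$ the substitution $X\mapsto X+pY$. Then $\gamma-1$ is nilpotent and divisible by $p$, and
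$$
pY\partial_X=\log\gamma=(\gamma-1)\sum_{j\ge1}\frac{(1-\gamma)^{j-1}}{j},
$$
where the last sum is finite and preserves $V$. So $pY\partial_XV\subset I$, and in the same way $pX\partial_YV\subset I$. For $i+j=w$ it follows that $p(i+1)X^iY^j\in I$ if $j\ge1$, and $p(j+1)X^iY^j\in I$ if $i\ge1$. If $i=0$ or $j=0$, this gives $pX^iY^j\in I$ directly. Otherwise we add the two elements and use that $w+2$ is a unit. Thus $pV\subset I$.

Replacing $P$ by $(1-S)P/2$, which does not change it modulo $p^3$, we may assume that $(1+S)P=0$. Put $\mathcal N=1+U+U^2$ and write $\mathcal NP=p^3A$, so that $UA=A$. Choose $B,B'\in V$ with $pA=(1-S)B+(1-U)B'$. Applying $\mathcal N$ gives $3pA=\mathcal N(1-S)B$. Therefore
$$
P-\frac{p^2}{3}(1-S)B
$$
is killed by $1+S$ and by $\mathcal N$, and it is congruent to $P$ modulo $p$.
\end{proof}

We identify $\sigma_{i_1+1}\wedge\dots\wedge\sigma_{i_r+1}$ with the determinant $\det(X_s^{i_t})_{1\le s,t\le r}$. Then $\bigwedge^r(\fL_1\otimes\F_p)$ consists of the polynomials over $\F_p$ in $X_1^2,\ldots,X_r^2$ that are divisible by $X_1\cdots X_r$, change sign under transpositions, and vanish at $X_1=X_2$. Call such a polynomial {\it admissible} if the coefficient of each monomial in $X_3,\ldots,X_r$, regarded as a polynomial in $X_1$ and $X_2$, belongs to $\cR/p\cR$.

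\begin{lemma} \label{l5}
The admissible polynomials in $r$ variables embed in $H_r(\fa\otimes\F_p)$. Those in three variables of degree $N-3$ form a space of dimension at most $t_p(N)$.
\end{lemma}
\begin{proof}
On $\bigwedge^r(\fa_1\otimes\F_p)$, the Chevalley--Eilenberg differential is, up to sign, the comultiplication $\bigwedge^r\to\bigwedge^2\otimes\bigwedge^{r-2}$ followed by reduction of the first factor modulo $\cR$. So an admissible polynomial is a cycle. There are no nonzero boundaries of depth $r$, since every $(r+1)$-chain has depth greater than $r$. This proves the first assertion.

The group $\fa_3$ is the cokernel of $\mu$, and by (\ref{Gon}) the map $\mu$ is an injection of free abelian groups. Hence the subgroup of $\fa_3$ killed by $p$ is isomorphic to the kernel of $\m u$ modulo $p$. An admissible polynomial in three variables is an element of $(\cR/p\cR)\otimes\fL_1$, and it lies in this kernel by the Jacobi identity.
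\end{proof}

Note that $W_k^+$ is the direct sum of $\Z(X^{k-2}-Y^{k-2})$ and the weight $k$ part of $\cR$. Consequently, an element of $W_k^+/pW_k^+$ belongs to $\cR/p\cR$ as soon as it is divisible by $XY$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $r\ge3$ and $G=GL_r(\F_p)$. The product $\Lambda$ of all nonzero linear forms in $X_1,\ldots,X_r$ over $\F_p$ is $G$-invariant. By Dickson's theorem \cite{Di}, the $G$-invariants form a polynomial ring on generators of degrees $p^r-p^i$, $0\le i<r$. To each homogeneous invariant $h$ we shall attach an admissible polynomial $C_h$, linearly and injectively in $h$.

First let $p=2$. Put
$$
K_h(x_1,\ldots,x_r)=\frac{(\Lambda^2h)(x_1,\ldots,x_r)}{x_1\cdots x_r}, \qquad C_h=K_h(X_1^2,\ldots,X_r^2)^2.
$$
The polynomial $K_h$ is symmetric, is divisible by $x_1\cdots x_r$, and vanishes at $x_1=x_2$. Write $x=x_1$ and $y=x_2$. In $\Lambda^2h$, the coefficient of any monomial in $x_3,\ldots,x_r$ is invariant under $GL_2(\F_2)$ and divisible by $v^2$, so it equals $v^2g$ with $g\in\F_2[u,v]$. The corresponding coefficient of $K_h^2$ is
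$$
\left(\frac{v^2g}{xy}\right)^2=v^2g^2(x+y)^2=D(v^3g^2).
$$
This is a sum of polynomials $D(u^av^b)$ with $b$ odd, and these coincide with $Q_{a,b}$ modulo $2$. By Theorem \ref{T1}, $C_h$ is admissible. For $r=3$ and $\deg h=m$, its degree is $44+4m$, and the Dickson generators have degrees $4$, $6$, $7$. Thus (iii) follows from Lemma \ref{l5}.

Now let $p$ be odd. We use the usual relation between apartments in the Steinberg module (see \cite{LS}); the resulting operator on polynomials is a variant of the Steinberg idempotent of \cite{MP}. Fix a complete flag in $\F_p^r$. For $g\in G$ with rows $\ell_1,\ldots,\ell_r$, put $\varphi(g)=\operatorname{sgn}\pi$ if $\ell_{\pi(1)},\ldots,\ell_{\pi(j)}$ span the $j$-th subspace of the flag for every $j$, and $\varphi(g)=0$ if there is no such permutation $\pi$. The function $\varphi$ is not identically zero, is alternating in the rows, and is unchanged when a row changes sign. With $\ell_0=-\ell_1-\ell_2$, it satisfies
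\begin{equation} \label{phi}
\varphi(\ell_1,\ell_2,\ell_3,\ldots)+\varphi(\ell_2,\ell_0,\ell_3,\ldots)+\varphi(\ell_0,\ell_1,\ell_3,\ldots)=0.
\end{equation}
Indeed, the three pairs span the same plane. For a given $\pi$, the flag therefore depends only on which of $\ell_0,\ell_1,\ell_2$ is used first, and each of them is used first in exactly one term. Exchanging the places of the first two rows in $\pi$ gives the same three flags with the opposite sign.

Let $\mathbf X$ be the column of variables. For a homogeneous polynomial $f$ over $\F_p$, put
$$
\Phi f=\sum_{g\in G}\varphi(g)f(g^{-1}\mathbf X), \qquad \Psi f=\sum_{g\in G}\varphi(g)f(g^{-1}\mathbf X)^{p^2}.
$$
The polynomial $\Psi f$ is well defined modulo $p^3$, because $A\equiv B\pmod p$ implies $A^{p^2}\equiv B^{p^2}\pmod{p^3}$. Its reduction modulo $p$ is $(\Phi f)^{p^2}$. For $\gamma\in GL_r(\Z)$, we have
$$
(\Psi f)(\gamma\mathbf X)\equiv\sum_{g\in G}\varphi(\gamma g)f(g^{-1}\mathbf X)^{p^2}\pmod{p^3}.
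$$
Hence, modulo $p^3$, the polynomial $\Psi f$ is alternating, is even in each variable, and by (\ref{phi}) satisfies (\ref{per}) in $X_1$ and $X_2$.

Consider the coefficient in $\Psi f$ of a monomial in $X_3,\ldots,X_r$. If it is nonzero modulo $p$, then its degree is a positive multiple of $2p$. Applying Lemma \ref{l4}, taking the even part and clearing denominators prime to $p$, we find that its reduction modulo $p$ lies in some $W_k^+/pW_k^+$.

By Dedekind's lemma, the distinct automorphisms $f\mapsto f(g^{-1}\mathbf X)$ are linearly independent. So there is a homogeneous $f_0$ with $\Phi f_0\ne0$. Put
$$
C_h=\bigl(\Phi(\Lambda hf_0)\bigr)^{p^2}=(\Lambda h\,\Phi f_0)^{p^2}.
$$
This polynomial is divisible by $X_1\cdots X_r$, and is therefore admissible.

For either kind of prime, the choice $h=1$ and Lemma \ref{l5} give (i). Finally, let $r=3$, and let $d$ be the product of the degrees of the three Dickson generators. The invariants of degree $dj$ form a space of dimension at least $\binom{j+2}{2}$, and the degree of $C_h$ is a linear function of $j$. This proves (ii).
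\end{proof}

\end{document}
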